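\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}[Lem]{Corollary}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Pin}{\Psi^{\mathrm{in}}}
\newcommand{\Pout}{\Psi^{\mathrm{out}}}
\newcommand{\stot}{\sigma_{\mathrm{tot}}}
\newcommand{\sinel}{\sigma_{\mathrm{inel}}}

\begin{document}
\title{The Froissart--Martin Bound for Arbitrary Stable Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in a massive local quantum field theory the
energy-averaged total cross section of any two stable particles is at
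most $(4\pi/M^2+o(1))\ln^2 s$. Here $M$ is the lowest mass in the
bosonic spectrum once the vacuum and the particles of spin zero and one
are removed. For the strong interactions this gives the
{\L}ukaszuk--Martin constant $\pi/m_\pi^2$, previously established for
a list of processes which does not include proton--proton scattering.
We assume the Bisognano--Wichmann property. No dispersion relation is
used, and the masses and spins of the colliding particles are
unrestricted.
\end{abstract}

\section{Introduction}
The Froissart--Martin bound limits the growth of total cross sections
with the squared centre-of-mass energy $s$. In the form given to it by
{\L}ukaszuk and Martin~\cite{LM} it reads
\begin{equation}\label{eqFM}
\stot\le\Big(\frac{4\pi}{t_0}+o(1)\Big)\ln^2 s ,
\end{equation}
where $t_0$ is the radius of a disc in the momentum transfer on which
the absorptive part is analytic at all energies. Froissart~\cite{Fro}
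deduced the $\ln^2s$ law from the Mandelstam representation.
Martin~\cite{M66} derived it from locality and unitarity, and Epstein,
Glaser and Martin~\cite{EGM} carried the argument over to theories of
bounded local observables. The bound refers to averages over the
energy~\cite{Y,MR}. For the inelastic cross section it holds with one
quarter of the constant~\cite{M09}.

The bound is commonly quoted with $t_0=4m_\pi^2$ and compared with
proton--proton data. However, this value of $t_0$ has been derived only
for particular processes, such as $\pi\pi$, $\pi K$, $KK$ and $\pi N$
scattering~\cite{BG,So,MR}. The derivation starts from fixed-$t$
dispersion relations, whose known proofs impose inequalities on the
masses. For two nucleons they require $m_\pi>(\sqrt2-1)m_N$, and they
also fail for kaon--nucleon and pion--deuteron scattering~\cite{M99}.
In such cases one has the smaller analyticity domain of Bros, Epstein
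and Glaser~\cite{BEG}, but to our knowledge the constant $\pi/m_\pi^2$
has not been obtained from it. For weakly bound nuclei one even expects
anomalous thresholds below $4m_\pi^2$, so that no enlargement of the
domain would give this constant. The refinements of~\eqref{eqFM}
in~\cite{MR,CGG} also start from fixed-$t$ dispersion relations.

Here we prove that the constant does not depend on the colliding
particles. Suppose that below the mass $M$ the bosonic spectrum
consists of the vacuum and of finitely many particles of spin zero or
one. Then any two stable particles satisfy
\begin{equation}\label{eqMain}
\stot\le\Big(\frac{4\pi}{M^2}+o(1)\Big)\ln^2 s,\qquad
\sinel\le\Big(\frac{\pi}{M^2}+o(1)\Big)\ln^2 s .
\end{equation}
For the spectrum of the strong interactions $M=2m_\pi$. Thus the
constants $\pi/m_\pi^2$ and $\pi/4m_\pi^2$ apply to nucleons and nuclei
as well.

Two reservations should be made. We assume the Bisognano--Wichmann
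property. It holds in the Wightman setting and in asymptotically
complete massive theories (see Appendix~\ref{AppAss}), but it is not
needed in~\cite{EGM}. Further, our remainder is less precise than that
of~\cite{MR} for the processes to which the latter applies.

Instead of the scattering amplitude, we continue a four-point function
of bounded operators analytically in the boost parameter. This is the
out-of-time-order function of Maldacena, Shenker and
Stanford~\cite{MSS}, taken in the Rindler wedge. Positive sum rules for
such functions are known in conformal field theory~\cite{HKT,CH}. So
are the role of spin two exchange in the transverse spreading of
commutators~\cite{P,MS} and the relation with Regge
growth~\cite{MSS,CCKM}. We borrow the form of our sum rule from these
works. The main difficulty in the present setting is the time-ordered
term which occurs in it. There is no operator product expansion to
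control this term, and the cluster theorem ceases to apply once a
boosted operator reaches the light cone of the other one. We overcome
this by a smearing for which the term splits into two analytic
functions, each of which can be estimated (Lemma~\ref{Split}). The
particles enter only after the sum rule has been proved. This is why
anomalous thresholds play no role.

Section~\ref{SecAss} fixes the setting and the assumptions.
Section~\ref{SecTwo} contains two lemmas on two-point functions. The
sum rule is derived in Section~\ref{SecSum}, and the
bound~\eqref{eqMain} in Section~\ref{SecBound}.

\section{Framework, Assumptions and Results}\label{SecAss}
\paragraph{States and Fields.}
We work in four-dimensional Minkowski space. The Hilbert space $\calH$
carries a unitary positive energy representation $U$ of the covering of
the Poincar\'e group, with invariant unit vector $\Omega$. Scalar
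products are antilinear on the left. To each double cone $O$ belongs a
von Neumann algebra $\calF(O)$ of fields. This net is isotonous and
covariant under $\alpha=\operatorname{Ad}U$. It is graded by a unitary
involution $\Gamma$ which commutes with $U$ and fixes $\Omega$. We write
$\calH_+$ for the bosonic subspace $\Gamma=1$. For fields $A,B$ of Bose
or Fermi type we put $[A,B]_\eps=AB-\eps BA$, where $\eps=-1$ if both
are of Fermi type and $\eps=1$ otherwise. This bracket vanishes at
space-like separation. A field is \emph{regular} if it is localized in
a double cone, is of Bose or Fermi type, and has a norm-smooth orbit
under $\alpha$.

\paragraph{Geometry.}
We use the coordinates $x^\pm=(x^0\pm x^1)/2$ and $\bx=(x^2,x^3)$, so
that $x=x^+e_++x^-e_-+\bx$ with $e_\pm=(1,\pm1,0,0)$. The translations
are $U(x)=e^{ix\cdot P}$, and $P_\pm=e_\pm\cdot P$. Then $P_+P_-$ is the
sum of the squared mass and the squared transverse momentum. The boost
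$\Lambda_\chi$ multiplies $x^\pm$ by $e^{\pm\chi}$, and
$j=\Lambda_{i\pi}$ changes the signs of $x^\pm$. We put
\[
U_\chi=U(\Lambda_\chi),\qquad U_{\bb,\chi}=U(\bb)U_\chi,\qquad
\alpha_{\bb,\chi}=\operatorname{Ad}U_{\bb,\chi},
\]
where $\bb$ is a transverse vector of length $b$. The derivations
generating the translations along $e_\pm$ and the boosts are denoted by
$\partial_\pm$ and $\delta$. Finally, $O_R$ is the double cone
$|x^0|+|\vec x|<R$, and $\calW$ is the wedge $x^+>0>x^-$. The algebra
$\calF(\calW)$ is generated by the double cones in $\calW$.

\paragraph{Assumptions.} We assume the following.
\begin{itemize}
\item[(A1)] \emph{Bisognano--Wichmann property.} The vector $\Omega$ is
cyclic and separating for $\calF(\calW)$. The modular operator and
conjugation satisfy $\Delta^{it}=U_{-2\pi t}$ and $JU(g)J=U(jgj)$. If
$A\in\calF(O)$ is of Bose (Fermi) type, then $JAJ$ (respectively
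$\Gamma JAJ$) is an element of $\calF(jO)$ of the same type.
\item[(A2)] \emph{Spectrum.} For some $M>0$ there holds
$\calH_+=\mathbb C\Omega\oplus E_1\calH\oplus E\calH$. Here $E$ is the
spectral projection of the mass operator on $\calH_+$ for $[M,\infty)$.
The space $E_1\calH$ is a finite, possibly empty, sum of irreducible
representations with masses in $(0,M)$ and spins $0$ or $1$.
\end{itemize}
We write $\tilde A=JAJ$. By (A1), for $A\in\calF(\calW)$ the function
$\chi\mapsto U_\chi A\Omega$ extends analytically to the strip
$0\le\Im z\le\pi$, with
\begin{equation}\label{eqStrip}
\|U_zA\Omega\|\le\|A\|,\qquad U_{i\pi}A\Omega=JA^*\Omega .
\end{equation}
Moreover $\tilde A$ commutes with $\calF(\calW)$. If $A$ and $A'$ are
local and of the same type, then $A\tilde A'$ is a local Bose field, up
to a possible factor $\Gamma$. We ignore this factor when the product
acts on $\Omega$.

\paragraph{Particles and Cross Sections.}
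A \emph{wave packet} of mass $m>0$ is a unit vector
\[
\psi=A(f)\Omega,\qquad A(f)=\int f(x)\,\alpha_x(A)\,dx .
\]
Here $A$ is regular, $\hat f(p)=\int f(x)e^{ipx}dx$ is smooth with
compact support, and this support meets the energy-momentum spectrum of
$A\Omega$ only in the mass shell $H_m$. Such vectors are total in the
state space of any particle whose mass is isolated in its superselection
sector. As usual we define $f_t$ by
\[
\hat f_t(p)=\exp\big(it(p^0-\sqrt{m^2+\vec p^{\,2}})\big)\hat f(p),
\]
so that $A(f_t)\Omega=\psi$ for all $t$.

Fix two wave packets $\psi_i=A_i(f_i)\Omega$. We boost the second one
to rapidity $\chi$ and displace it by the impact parameter $\bb$. Then
$\ln s=\chi+O(1)$ on the supports of the packets. For large $\chi$ their
velocities are disjoint, and the Haag--Ruelle states
\[
\Psi^{\mathrm{out/in}}=\lim_{t\to\pm\infty}A_1(f_{1,t})\,
U_{\bb,\chi}\psi_2
\]
exist and are unit vectors~\cite[Ch.~5]{Ar}. Let $E_{\rm el}$ be the
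projection onto the outgoing states of the same two particles. The
cross sections are
\begin{equation}\label{eqSigma}
\begin{split}
\stot(\chi)&=\int d^2\bb\;\|\Pin-\Pout\|^2,\\
\sinel(\chi)&=\int d^2\bb\;\|(1-E_{\rm el})\Pin\|^2 .
\end{split}
\end{equation}
This is the usual definition by wave packets, cf.~\cite{ES}. It averages
the fixed-energy cross sections over the packets, see
Appendix~\ref{AppAss}.

\paragraph{Results.}
Let $\mu<M$. We prove that for $b\ge\chi/\mu$ the difference
$\Pin-\Pout$ decreases faster than any power of $b$, uniformly in
$\chi$ (Proposition~\ref{Transp}). The bounds~\eqref{eqMain} follow
(Theorem~\ref{Main}). We write $O(b^{-\infty})$ for such rapid decrease.

\section{Two-Point Functions at Large Transverse Distance}\label{SecTwo}
We treat the ranges of $E$ and $E_1$ separately. For the former we need
a version of the exponential cluster theorem~\cite{Fre} which tolerates
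inverse powers of $P_+P_-$.

\begin{Lem}\label{Cluster}
For $0<\mu<M$ there is $c>0$ with the following property. If
$Y,Z\in\calF(O_R)$ are of Bose type, $k\in\mathbb N_0$, $\chi\ge0$ and
$b\ge2Re^{\chi/2}$, then
\[
\big|\big(Y\Omega,(P_+P_-)^{-k}E\,U_{\bb,\chi}Z\Omega\big)\big|
\le2c^k\,\|Y\|\,\|Z\|\,e^{-\mu(b-2Re^{\chi/2})}.
\]
\end{Lem}
\begin{proof}
The boosts commute with $P_+P_-$, $E$ and $U(\bb)$, and
$\Lambda_{\pm\chi/2}O_R\subset O_{Re^{\chi/2}}$. Hence it suffices to
treat $\chi=0$. After a rotation about the $x^1$-axis we have
$\bb=be_2$, where $e_2$ is the unit vector in direction $x^2$. Let
$e^{itK}$ be the boosts in this direction, and put
$\xi=U(-Re_2)Y\Omega$ and $\eta=U(Re_2)Z\Omega$. These vectors are
created in the wedges $\mp x^2>|x^0|$. By~\eqref{eqStrip} and
covariance, $\|e^{\pi K}\xi\|\le\|Y\|$ and $\|e^{-\pi K}\eta\|\le\|Z\|$.

On $E\calH$ write the components $P^0$ and $P^2$ as $\nu\cosh u$ and
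$\nu\sinh u$. Then $P_+P_-=m_0^2+\nu^2\sinh^2u$, where the operators
$\nu,m_0\ge M$ commute with $K$, and $e^{itK}ue^{-itK}=u-t$. Put
\[
\theta=\arcsin(\mu/\nu),\quad p(z)=\nu\sinh(u-z\theta),\quad
\varphi(p)=(m_0^2+p^2)^{-k}e^{-i(b-2R)p},
\]
and consider
\[
f(z)=\big(e^{i\bar z\theta K}E\xi,\;\varphi(p(z))\,
e^{iz\theta K}E\eta\big),\qquad0\le\Im z\le1 .
\]
We have to estimate $f(0)$. With $u'=u-\theta\Re z$ there holds
\[
-\mu\cosh u'\le\Im p(z)\le0,\qquad
|\Re p(z)|\ge\sqrt{M^2-\mu^2}\,|\sinh u'| .
\]
Therefore
\[
|p(z)\pm im_0|\ge\max\big\{M-\mu\cosh u',\,
\sqrt{M^2-\mu^2}\,|\sinh u'|\big\}\ge c^{-1/2}
\]
for some $c$ depending only on $\mu$ and $M$. So
$\|\varphi(p(z))\|\le c^k$, and $f$ is analytic in the strip and
continuous on its closure. It is constant on the real axis, whence
$f(0)=f(i)$. At $z=i$ we have $\Im p\le-\mu$. Since
$0<\theta\le\pi/2$, the two vectors in $f(i)$ have norms at most
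$\sqrt2\|Y\|$ and $\sqrt2\|Z\|$. The claim follows.
\end{proof}

The contribution of the light particles decays more slowly than
$e^{-Mb}$. However, it is the real part of an analytic function which
grows more slowly than $e^{z}$, and for this reason it will drop out of
the sum rule.

\begin{Lem}\label{LowSpin}
Let $Y,Z\in\calF(O_R)$ be self-adjoint and of Bose type, with $R\ge2$
and $b>8R$. Suppose that $Y\Omega$ and $Z\Omega$ are smooth vectors for
the translations and that $JZ\Omega=Z\Omega$. Put
$T_1(\chi)=(Y\Omega,E_1U_{\bb,\chi}Z\Omega)$. Then there is a
continuous function $F_1$ on the half-strip $\Re z\ge0$,
$0\le\Im z\le\pi$, analytic in its interior, such that
\begin{itemize}
\item[i)] $\Re F_1(\chi)=\Re F_1(\chi+i\pi)=\Re T_1(\chi)$ for
$\chi\ge0$;
\item[ii)] $F_1(\chi)=F_1(\chi+i\pi)=T_1(\chi)$ if in addition
$8Re^{\chi/2}<b$;
\item[iii)] $|F_1(z)|\le CR^8\,\|(P^0)^4Y\Omega\|\,\|(P^0)^4Z\Omega\|\,
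e^{\frac34\Re z}$, where $C$ depends only on the representation on
$E_1\calH$.
\end{itemize}
\end{Lem}
\noindent The proof is a computation with free two-point functions. It
is given in Appendix~\ref{AppLow}.

\section{A Sum Rule for the Commutator}\label{SecSum}
Throughout this section we fix $0<\mu<M$, $\kappa>1$ and two
self-adjoint regular fields $A,B$, localized in $O_{r/2}$. We put
$\rho=b^{1/4}$ and consider points $x,y$ with $\bx=\by=0$ and
\begin{equation}\label{eqPoints}
x^+,\,-x^-,\,y^+,\,-y^-\in[\rho/\kappa,\kappa\rho].
\end{equation}
All estimates refer to $b\to\infty$. They are uniform in $x$, $y$ and
the direction of $\bb$. We call a quantity \emph{negligible} if it is
$O(e^{-Nb})$ for every $N$. Let
\[
n=\lceil b/\sqrt{\ln b}\,\rceil .
\]
The point of this choice is that for each fixed $a>0$ we have
$(\ln b)^{an}=e^{o(b)}$, whereas $b^{-an}$ is negligible.

We smear $A$ along $e_-$ and $B$ along $e_+$. Let $\beta$ be the
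$3n$-fold convolution power of the uniform probability density on the
interval $|u|\le\rho/(6\kappa n)$. Let
\[
g(v)=\frac{\lambda^n}{(n-1)!}\,v^{n-1}e^{-\lambda v},\qquad
\lambda=n/y^+ .
\]
On $v>0$ this is a probability density with mean $y^+$. We use the same
formula for $v\le0$. With $v_1=y^+\ln b$ and
$B(v)=\alpha_{ve_++y^-e_-}(B)$, define
\[
V=\int\beta(u)\,\alpha_{x+ue_-}(A)\,du,\qquad
W=\int_r^{v_1}g(v)B(v)\,dv .
\]
These are self-adjoint elements of $\calF(\calW)$. Hence
\[
Y=V\tilde V,\qquad Z=W\tilde W
\]
are self-adjoint and commute with $J$. All these operators are localized
in $O_R$, where $R=10\kappa\rho\ln b$. The derivative of each factor of
$\beta$ is a measure of total variation $6\kappa n/\rho$. Therefore the
operators $Y_l=\partial_-^lY$ satisfy
\begin{equation}\label{eqYl}
\|Y_l\|\le(12\kappa n/\rho)^l\|A\|^2\le b^{3l/4}\|A\|^2
\quad(l\le3n),\qquad JY_l\Omega=(-1)^lY_l\Omega .
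\end{equation}
The parts of $g$ which have been left out are negligible. Indeed, direct
integration and the Chernoff bound give
\begin{equation}\label{eqTails}
\int_{-r}^r|g|\le\frac{2e^{\lambda r}(\lambda r)^n}{n!}\le b^{-n/5},
\qquad
\int_{v_1}^\infty g\le\Big(\frac{e\ln b}{b}\Big)^n .
\end{equation}

Finally, define $\chi_0$ and $\ell$ by
$e^{\chi_0}=b^{3/2}(\ln b)^{-6}$ and $\ell=\ln\ln b$. Then
\begin{equation}\label{eqRange}
\begin{aligned}
Re^{\chi/2}&=o(b)&&\text{for }\chi\le\chi_0+\ell,\\
e^{-\chi}&\le b^{-3/2}(\ln b)^7&&\text{for }\chi\ge\chi_0-\ell .
\end{aligned}
\end{equation}
We denote by $S$ the half-strip $\Re z\ge\chi_0-\ell$,
$0\le\Im z\le\pi$. A function will be called analytic on $S$ if it is
continuous on $S$ and analytic in the interior.

The object of interest is the commutator
\[
X_\chi=[V,\alpha_{\bb,\chi}(W)]_\eps\in\calF(\calW),\qquad
Q(\chi)=\|\Delta^{1/4}X_\chi\Omega\|^2 .
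\]
By~\eqref{eqRange} and locality, $X_\chi=0$ for
$0\le\chi\le\chi_0+\ell$. We also need the two-point function
\[
T(\chi)=(Y\Omega,U_{\bb,\chi}Z\Omega)=T_0+T_1(\chi)+T_2(\chi).
\]
The three terms come from the projections onto $\mathbb C\Omega$,
$E_1\calH$ and $E\calH$. They are real, since $J$ fixes $Y\Omega$ and
$Z\Omega$ and commutes with $U_{\bb,\chi}$ and with these projections.
The following lemma is the form which the argument of~\cite{MSS} takes
in our setting.

\begin{Lem}\label{Four}
There is a function $F$, analytic on $S$ and bounded by
$\|A\|^2\|B\|^2$, such that
\[
F(\chi+i\pi)=\overline{F(\chi)},\qquad
Q(\chi)=2T(\chi)-2\Re F(\chi).
\]
Moreover, $F(\chi)=T(\chi)$ for $|\chi-\chi_0|\le\ell$.
\end{Lem}
\begin{proof}
By~\eqref{eqStrip}, the function
\[
F(z)=\eps\,\big(U_{-\bar z}V\Omega,\;
\alpha_\bb(Z)\,U_{i\pi-z}V\Omega\big)
\]
is analytic and bounded as claimed. Abbreviate
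$W'=\alpha_{\bb,\chi}(W)$. The boundary values are
\[
F(\chi)=\eps\,(\Omega,VW'\tilde W'\tilde V\Omega),\qquad
F(\chi+i\pi)=\eps\,(\Omega,\tilde VW'\tilde W'V\Omega),
\]
and they are complex conjugates of each other. Since
$X_\chi^*=-\eps X_\chi$, we have
\[
Q(\chi)=(X_\chi\Omega,JX_\chi^*\Omega)
=\big(\Omega,(VW'-\eps W'V)
(\tilde V\tilde W'-\eps\tilde W'\tilde V)\Omega\big).
\]
Operators with a tilde commute with those without one. So the four terms
of this product are $T(\chi)$, $\overline{T(\chi)}$, $-F(\chi)$ and
$-F(\chi+i\pi)$. If $X_\chi=0$, then
$\eps\tilde W'\tilde V=\tilde V\tilde W'$, and hence $F(\chi)=T(\chi)$.
\end{proof}

Neither $Y$ nor $Z$ is localized in a wedge, so~\eqref{eqStrip} does not
apply to $T_2$. The next lemma is the central step of the proof. It uses
the fact that $g(v)g(L-v)$ is a polynomial in $v$.

\begin{Lem}\label{Split}
There is a function $\Phi$, analytic on $S$, such that
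\begin{itemize}
\item[i)] $|\Phi|\le e^{o(b)}$ on $S$, and
$\Phi(\chi+i\pi)=\overline{\Phi(\chi)}$;
\item[ii)] $T_2(\chi)-2\Re\Phi(\chi)$ is negligible, uniformly for
$\chi\ge\chi_0-\ell$;
\item[iii)] $|\Phi(\chi)|\le e^{-\mu b+o(b)}$ for
$|\chi-\chi_0|\le\ell$.
\end{itemize}
\end{Lem}
\begin{proof}
For $L\ge2r$ put $D_L=B(0)\,JB(L)J$, so that
\[
\alpha_{ve_+}(D_L)=B(v)\,JB(L-v)J .
\]
For $v=L/2$ the two factors lie in $\calF(\calW)$ and in its commutant.
Hence they commute for all $v$. It follows that $D_L$ is self-adjoint
and that
\begin{equation}\label{eqJD}
J\alpha_{ve_+}(D_L)J=\alpha_{(L-v)e_+}(D_L).
\end{equation}
The function $p_L(v)=g(v)g(L-v)$ is a real polynomial of degree $2n-2$,
invariant under $v\mapsto L-v$. Define
\[
Z'=\int_{2r}^{2v_1}dL\int_{-r}^{L+r}dv\;p_L(v)\,\alpha_{ve_+}(D_L).
\]
In the variables $v$ and $v'=L-v$, the operator $Z$ is the same integral
restricted to the square $[r,v_1]^2$. In the rest of the domain one of
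the two variables lies in $[-r,r]$ or exceeds $v_1$. So $\|Z-Z'\|$ is
negligible by~\eqref{eqTails}.

We now perform the $v$-integration. For $q>0$ and any polynomial $p$,
\[
\int_a^{a'}p(v)e^{ivq}\,dv=\sum_{k\ge1}(-1)^{k-1}(iq)^{-k}
\Big[p^{(k-1)}(v)e^{ivq}\Big]_a^{a'} .
\]
We use this with $q=P_+$ in $(Y\Omega,EU_{\bb,\chi}Z'\Omega)$. This is
allowed because $(iP_+)^{-1}=-iP_-(P_+P_-)^{-1}$ on $E\calH$, so that
$EY\Omega$ is in the domain of all powers of $P_+^{-1}$. The upper
endpoint contributes the formal vector $\sum_k(iP_+)^{-k}Z_k\Omega$,
where
\[
Z_k=(-1)^{k-1}\int_{2r}^{2v_1}p_L^{(k-1)}(L+r)\;
\alpha_{(L+r)e_+}(D_L)\,dL,\qquad1\le k\le2n-1 .
\]
The lower endpoint contributes the image of this vector under $J$. This
follows from~\eqref{eqJD}, from $JiP_+J=-iP_+$, and from
$p_L^{(k-1)}(L+r)=(-1)^{k-1}p_L^{(k-1)}(-r)$. Since
$U_\chi P_+^{-1}=e^{-\chi}P_+^{-1}U_\chi$, we obtain
\begin{equation}\label{eqPhi0}
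\begin{split}
(Y\Omega,EU_{\bb,\chi}Z'\Omega)&=2\Re\Phi_0(\chi),\\
\Phi_0(\chi)&=\sum_{k=1}^{2n-1}e^{-k\chi}
\big(Y_k\Omega,(P_+P_-)^{-k}EU_{\bb,\chi}Z_k\Omega\big).
\end{split}
\end{equation}

Next we estimate $Z_k$. On the disc of radius $y^+$ about $L+r$, both
$|v|$ and $|L-v|$ are at most $3v_1$. Hence on this disc
\[
|p_L|\le\lambda^2\Big(\frac{(3n\ln b)^{n-1}}{(n-1)!}\Big)^2=e^{o(b)} .
\]
Cauchy's inequality gives
\begin{equation}\label{eqZk}
\|Z_k\|\le e^{o(b)}(2n/y^+)^{k-1}\le e^{o(b)}\,b^{3k/4},
\end{equation}
uniformly in $k$.

The operator $Z_k$ is self-adjoint, and it is built from the products
$B(L+r)JB(-r)J$. Both factors are localized where the $+$ coordinate is
positive and the $-$ coordinate is less than $h=|y^-|+r$. Therefore
$\hat Z_k=\alpha_{-he_-}(Z_k)$ is localized in $\calW$, and also in
$O_R$. In~\eqref{eqPhi0} we substitute
\[
U_{\bb,\chi}Z_k\Omega=\exp(ihe^{-\chi}P_-)\,
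U_{\bb,\chi}\hat Z_k\Omega
\]
and replace the exponential by its Taylor polynomial of degree $n-1$.
The result is the restriction to the real axis of
\begin{equation}\label{eqPhi}
\Phi(z)=\sum_{k=1}^{2n-1}\sum_{l=0}^{n-1}\frac{(-h)^l}{l!}\,
e^{-(k+l)z}\big(Y_{k+l}\Omega,(P_+P_-)^{-k}E\,U(\bb)U_z\hat Z_k\Omega
\big).
\end{equation}
By~\eqref{eqStrip} this function is analytic on $S$. For $z\in S$,
$k\le2n-1$ and $l\le n$, the estimates~\eqref{eqYl}, \eqref{eqRange}
and~\eqref{eqZk} give
\begin{equation}\label{eqCoef}
\begin{split}
\frac{h^l}{l!}\,|e^{-(k+l)z}|\,\|Y_{k+l}\|\,\|Z_k\|
&\le e^{o(b)}(\ln b)^{7k}\big(2\kappa b^{-1/2}(\ln b)^7\big)^l\\
&\le e^{o(b)}\,b^{-l/3}.
\end{split}
\end{equation}
Further, $\|(P_+P_-)^{-k}E\|\le M^{-2k}\le e^{o(b)}$. This proves the
bound in i). The boundary relation holds term by term, since
$U_{\chi+i\pi}\hat Z_k\Omega=JU_\chi\hat Z_k\Omega$ and the sign
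$e^{-(k+l)i\pi}$ cancels the sign in~\eqref{eqYl}.

For real $t$, the Taylor remainder of $e^{it}$ is at most $|t|^n/n!$.
So $\Phi-\Phi_0$ is controlled on the real axis by~\eqref{eqCoef} with
$l=n$, and is negligible. Together with~\eqref{eqPhi0} this proves ii).

For iii) we apply Lemma~\ref{Cluster} to each term of~\eqref{eqPhi}. We
then use~\eqref{eqRange}, \eqref{eqCoef} and $c^k\le e^{o(b)}$.
\end{proof}

\begin{Prop}[Sum Rule]\label{SumRule}
There holds
\[
\int_0^\infty e^{-\chi}\,Q(\chi)\,d\chi\le e^{-\mu b+o(b)} .
\]
\end{Prop}
\begin{proof}
Apply Lemma~\ref{LowSpin} to $Y$ and $Z$. The norms in part iii) of that
lemma are bounded, because $A$ and $B$ are regular. The function
\[
\Xi=T_0+F_1+2\Phi-F
\]
is analytic on $S$ and satisfies
$|\Xi(z)|\le e^{o(b)}e^{\frac34\Re z}$. By Lemmas~\ref{LowSpin},
\ref{Four} and~\ref{Split}, its real part at $\chi$ and at $\chi+i\pi$
equals $Q(\chi)/2$, up to a uniformly negligible error. Cauchy's theorem
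for $e^{-z}\Xi(z)$ gives
\[
\int_{\chi_0}^\infty e^{-\chi}\big(\Xi(\chi)+\Xi(\chi+i\pi)\big)d\chi
=i\int_0^\pi e^{-\chi_0-i\theta}\,\Xi(\chi_0+i\theta)\,d\theta .
\]
We take real parts and recall that $Q$ vanishes on $[0,\chi_0]$. It
remains to show that $|\Xi|\le e^{-\mu b+o(b)}$ on the segment
$\Re z=\chi_0$.

Consider the rectangle $|\Re z-\chi_0|\le\ell$ in $S$. There we have
$|\Xi|\le e^{o(b)}$. On its horizontal sides $F=T$ and $F_1=T_1$, so
that $\Xi$ equals $2\Phi(\chi)-T_2(\chi)$ or the complex conjugate of
this. By Lemmas~\ref{Cluster} and~\ref{Split}, it follows that
$|\Xi|\le e^{-\mu b+o(b)}$ on these sides. Seen from the segment
$\Re z=\chi_0$, the vertical sides have harmonic measure $O(e^{-\ell})$,
which tends to zero. The two-constants theorem gives the required bound.
\end{proof}

We now remove the average over $\chi$, the factor $\Delta^{1/4}$ and the
smearing.

\begin{Cor}\label{Comm}
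Uniformly for $0\le\chi\le\mu b$ and for $x,y$ as
in~\eqref{eqPoints},
\[
\big\|[\alpha_x(A),\,\alpha_{\bb,\chi}\alpha_y(B)]_\eps\,\Omega\big\|
=O(b^{-\infty}).
\]
\end{Cor}
\begin{proof}
We have
$\delta\alpha_x(A)=\alpha_x(\delta A+x^+\partial_+A-x^-\partial_-A)$. So
$\delta^NV$ and $\delta^NW$ have norm $O(R^N)$, which is $O(b^{N/2})$.
Since $\delta$ commutes with $\alpha_{\bb,\chi}$, the same holds for
$\delta^NX_\chi$, uniformly in $\chi$. Moreover,
$Q^{1/2}$ is bounded and has Lipschitz constant $O(b^{1/2})$. Hence
\[
Q(\chi)^{3/2}\le Cb^{1/2}\int_\chi^{\chi+1}Q .
\]
We apply Proposition~\ref{SumRule} with some $\mu'\in(\mu,M)$ in place
of $\mu$. This gives $Q(\chi)^{1/2}\le e^{-\gamma b}$ for
$\chi\le\mu b$ and large $b$, where $\gamma=(\mu'-\mu)/4$. Splitting the
spectrum of $\ln\Delta$ at $-2\gamma b$, we get
\[
\|X_\chi\Omega\|\le e^{\gamma b/2}Q(\chi)^{1/2}
+(2\gamma b)^{-N}(2\pi)^N\|\delta^NX_\chi\|=O(b^{-N/2})
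\]
for every $N$.

The densities $\beta$ and $g$ belong to sums of $3n$, respectively $n$,
independent and identically distributed variables. Their absolute
central moments of order $l$ are $O((\rho/\sqrt n)^l)$, hence
$O(b^{-l/5})$. Let $V^{(l)}$ and $W^{(l)}$ be formed like $V$ and $W$,
but from $\partial_-^lA$ and $\partial_+^lB$. Expand them by Taylor's
formula, using~\eqref{eqTails}, and solve the resulting triangular
system. This yields
\[
\alpha_x(A)=\sum_{l<N}c_lV^{(l)}+O(b^{-N/5}),\qquad
\alpha_y(B)=\sum_{l<N}c_l'W^{(l)}+O(b^{-N/5})
\]
in norm, with bounded coefficients. The first part of the proof applies
to each of the finitely many pairs $V^{(l)},W^{(l')}$. As $N$ is
arbitrary, the claim follows.
\end{proof}

\section{The Bound on the Cross Sections}\label{SecBound}
We return to the wave packets $\psi_i=A_i(f_i)\Omega$. We use the
following standard consequence of the stationary phase method,
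see~\cite[Ch.~5]{Ar}. There is a compact subset $K_i$ of the open
forward light cone such that the $L^1$-norms of $f_{i,t}$ and
$\partial_tf_{i,t}$ outside $tK_i$ are $O(|t|^{-\infty})$. Their full
$L^1$-norms are polynomially bounded in $t$. Choose $a>1$ such that
$a^{-1}\le x^\pm\le a$ and $|\bx|\le a$ on $K_1\cup K_2$.

\begin{Prop}[Transparency at Large Impact Parameter]\label{Transp}
Let $0<\mu<M$. Then $\|\Pin-\Pout\|=O(b^{-\infty})$, uniformly for
$\ln(2a^2)\le\chi\le\mu b$.
\end{Prop}
\begin{proof}
Put $B_1(t)=A_1(f_{1,t})$ and
$B_2(t)=\alpha_{\bb,\chi}(A_2(f_{2,t}))$. The vectors $B_i(t)\Omega$ do
not depend on $t$. For $t>0$, $x\in tK_1$ and
$y\in\Lambda_\chi tK_2+\bb$ we have
\[
y^+-x^+\ge te^\chi/2a,\qquad x^--y^-\ge t/2a .
\]
For $t<0$ the same holds with $|t|$ and with $x$, $y$ interchanged. The
boosted field $A_2$ has extensions of order $e^{\pm\chi}$ in the
coordinates $y^\pm$. So the two fields are space-like separated once
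$|t|$ exceeds a constant which is independent of $\chi$ and $\bb$.
Consequently $[B_1(t),B_2(t)]_\eps$ and
$[\partial_tB_1(t),B_2(t)]_\eps$ have norm $O(|t|^{-\infty})$, uniformly
in $\chi$ and $\bb$.

The second bracket, applied to $\Omega$, is the derivative of
$B_1(t)U_{\bb,\chi}\psi_2$. Thus for $t>0$, up to uniform errors
$O(t^{-\infty})$,
\begin{align*}
\Pin&\simeq B_1(-t)B_2(t)\Omega,\\
\Pout&\simeq B_1(t)B_2(t)\Omega\simeq\eps B_2(t)B_1(t)\Omega
=\eps B_2(t)B_1(-t)\Omega .
\end{align*}
Hence $\Pin-\Pout\simeq[B_1(-t),B_2(t)]_\eps\Omega$.

We choose $t=b^{1/4}$. It then suffices to prove that
\[
\big\|[\alpha_x(A_1),\alpha_{\bb,\chi}\alpha_y(A_2)]_\eps\Omega\big\|
=O(b^{-\infty})
\]
uniformly for $x\in-tK_1$ and $y\in tK_2$. This norm is not changed by a
common translation of the two fields. We translate by
$2at(e_+-e^{-\chi}e_-)-\bx$. The result has the same form, with $\bb$
replaced by $\bb+\by-\bx$ and with new points whose transverse
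components vanish and whose other coordinates are
\[
(x^++2at,\;x^--2ate^{-\chi}),\qquad(y^++2ate^{-\chi},\;y^--2at).
\]
The new impact parameter has length $b+O(b^{1/4})$, and the new points
satisfy~\eqref{eqPoints} with $\kappa=4a$. We apply
Corollary~\ref{Comm}, with a slightly larger $\mu$, to the real and
imaginary parts of $A_1$ and $A_2$. This completes the proof.
\end{proof}

\begin{Thm}[Froissart--Martin Bound]\label{Main}
Assume {\rm(A1)} and {\rm(A2)}. Then for any two wave packets, of
arbitrary masses and spins,
\[
\limsup_{\chi\to\infty}\frac{\stot(\chi)}{\chi^2}\le\frac{4\pi}{M^2},
\qquad
\limsup_{\chi\to\infty}\frac{\sinel(\chi)}{\chi^2}\le\frac{\pi}{M^2}.
\]
\end{Thm}
\begin{proof}
Let $0<\mu<M$. On the disc $b\le\chi/\mu$, the two integrands
in~\eqref{eqSigma} are at most $4$ and $1$, respectively. Since
$E_{\rm el}\Pout=\Pout$, both are everywhere at most
$\|\Pin-\Pout\|^2$. By Proposition~\ref{Transp}, the integrals over the
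exterior of the disc tend to zero as $\chi\to\infty$. Hence
\[
\stot(\chi)\le4\pi\chi^2/\mu^2+o(1),\qquad
\sinel(\chi)\le\pi\chi^2/\mu^2+o(1).
\]
Now let $\mu$ tend to $M$.
\end{proof}

\appendix
\section{Comments on the Assumptions}\label{AppAss}
For nets generated by finite-component Wightman fields, (A1) is the
theorem of Bisognano and Wichmann~\cite{BW}. For asymptotically complete
massive theories with isolated mass shells of finite multiplicity, it
has been derived from the algebraic axioms by Mund~\cite{Mu}. In both
cases one may have to define $\calF(O)$ as the intersection of the
algebras of the wedges containing $O$. Asymptotic completeness is not
otherwise used here.

Assumption (A2) holds with $E_1=0$ whenever $M$ is a mass gap above a
unique vacuum. In a theory with the spectrum of the strong interactions,
the only bosonic states below twice the lightest pion mass are the
vacuum and the pions. So one may take $M=2m_\pi$.

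If a unitary scattering operator exists, the integration over $\bb$
in~\eqref{eqSigma} fixes the transverse momentum transfer to be zero.
For large $\chi$, conservation of energy and momentum then leaves only
the forward amplitude. By the optical theorem, $\stot(\chi)$ is
therefore the average of the conventional total cross section over the
momenta and spin states of the packets, up to a flux factor which tends
to one. Narrow packets give averages over an energy interval of
arbitrarily small, but fixed, relative width. This standard
interpretation does not enter the proofs.

\section{An Analytic Continuation for Spins Zero and One}\label{AppLow}
We prove Lemma~\ref{LowSpin}. We first represent the one-particle
vectors by compactly supported sources, using modular
localization~\cite{BGL}.

The irreducible representation of mass $m$ and spin $0$ or $1$ acts on
scalar, respectively transverse vector valued, functions on $H_m$. For a
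real test function $f$ of the corresponding kind, let $[f]$ be the
restriction of $\hat f$ to $H_m$, projected onto its transverse part in
the vector case. Put $f^j(x)=f(jx)$ in the scalar case and
$f^j(x)=jf(jx)$ in the vector case. Then $J_0[f]=[f^j]$ defines an
antiunitary involution which implements $j$. By Schur's lemma, on each
isotypic component of $E_1\calH$ the operator $J$ is the tensor product
of $J_0$ and a conjugation of the multiplicity space. Choosing a real
basis there, we decompose $E_1\calH$ into irreducible subspaces on which
$J=J_0$. It suffices to treat one of them. Let $\xi$ and $\eta$ be the
components of $Y\Omega$ and $Z\Omega$ in it.

If a real test function $f$ is supported in $-\calW$, direct
continuation in the boost parameter gives $\Delta^{-1/2}[f]=J[f]$. So
$[f]$ has a real scalar product with every vector $\zeta$ satisfying
$\Delta^{1/2}\zeta=J\zeta$. By covariance the corresponding statement
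holds for every wedge. Since $Y$ is self-adjoint and localized in $O_R$,
it follows that the Klein--Gordon solution
\[
u(x)=\Im\int_{H_m}\frac{d^3p}{2p^0}\,\xi(p)\,e^{-ipx}
\]
vanishes in the causal complement of $O_R$. It is smooth, and it is
bounded together with its first derivatives by $C\|(P^0)^4\xi\|$. Let
$\vartheta(x^0)$ be a smooth function which is $0$ for $x^0\le-1$ and
$1$ for $x^0\ge1$. By Green's formula, a fixed real multiple $f$ of
$(\Box+m^2)(\vartheta u)$ satisfies $\hat f|_{H_m}=\xi$. This function
is real, is supported in the closure of $O_{2R}$, and obeys
$\|f\|_\infty\le C\|(P^0)^4\xi\|$. Let $g$ be obtained from $\eta$ in
the same way.

The contribution of our subspace to $T_1$ is now
\begin{equation}\label{eqT1}
\sum_{a,a'}D_{aa'}(\chi)\int dx\,dy\;f^a(x)\,g^{a'}(y)\,
\Delta_m^+(x-\Lambda_\chi y-\bb).
\end{equation}
Here $\Delta^+_m$ is the free scalar two-point function. For spin zero
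$D=1$, and for spin one $D$ is the matrix $-\Lambda_\chi$ with lowered
indices. In both cases $D$ is entire, real for $\Im z\in\{0,\pi\}$, and
$O(e^{\Re z})$ on the half-strip. This growth bound is the only place
where the restriction on the spin is essential.

With $w=4x^+x^-$, the function $\Delta_m^+(x)$ is a boundary value of
\[
\mathcal D(\bx^2-w)=\mathrm{const}\int d^2\mathbf p\;
e^{i\mathbf p\bx}\,K_0\big(\sqrt{m^2+\mathbf p^2}\,\sqrt{-w}\big),
\]
where $\mathcal D(\zeta)$ is a real multiple of
$K_1(m\sqrt\zeta)/\sqrt\zeta$, and $K_0,K_1$ are the modified Bessel
functions. For fixed $x^\pm,y^\pm\in[-R,R]$ define
\[
G^{aa'}(w)=\int d^2\bx\,d^2\by\;f^a(x)\,g^{a'}(y)\,
\mathcal D\big(|\bx-\by-\bb|^2-w\big).
\]
Since $|\bx-\by|\le4R<b/2$, this function is analytic outside the cut
$[b^2/4,\infty)$, and $G(\bar w)=\overline{G(w)}$. The Fourier
representation shows that it is continuous up to either side of the cut.
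We have $|K_0(\zeta)|\le C|\zeta|^{-1/2}$ for $\Re\zeta\ge0$. Using this
and Plancherel's theorem for $|w|\ge1$, and the defining formula for
$|w|\le1$, we get
\begin{equation}\label{eqG}
|G(w)|\le CR^4\,\|f\|_\infty\|g\|_\infty\,(1+|w|)^{-1/4}.
\end{equation}

Now put
\[
w(z)=4(x^+-e^zy^+)(x^--e^{-z}y^-),
\]
and define $F_1(z)$ by replacing, in~\eqref{eqT1}, $D(\chi)$ by $D(z)$
and the transverse integral by $G(w(z))$. For $\Re z\ge0$ we have
\begin{equation}\label{eqw}
|w(z)+4e^zx^-y^+|\le12R^2 .
\end{equation}
Suppose that $0<\Im z<\pi$ and that $w(z)$ is real. Then
$|e^zx^-y^+|=|e^{-z}x^+y^-|\le R^2$, so $|w(z)|\le16R^2<b^2/4$. Hence
$w(z)$ avoids the cut in the interior of the half-strip. When it
approaches the cut, it does so from the side fixed by the sign of
$x^-y^+$. By~\eqref{eqG} and dominated convergence, $F_1$ is analytic in
the interior and continuous up to the boundary. By~\eqref{eqw},
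\[
(1+|w(z)|)^{-1/4}\le CR^{1/2}\,|e^zx^-y^+|^{-1/4}.
\]
The right hand side is integrable over $x^\pm,y^\pm\in[-R,R]$. Together
with the bound on $D$, this proves iii).

On the real axis, $F_1$ and~\eqref{eqT1} differ at most in the choice of
the boundary values of $G$ on the cut. These are complex conjugates of
each other, so the real parts agree. If $8Re^{\chi/2}<b$, the cut is not
reached, and the two functions coincide. On the upper boundary, the
substitution $y\to jy$ leads to the same situation with $g$ replaced by
$g^j$. Since the restriction of $\widehat{g^j}$ to $H_m$ is
$J\eta=\eta$, this replacement does not change~\eqref{eqT1}. This proves
i) and ii). \qed

\end{document}
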